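\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\sS}{\mathscr S}
\newcommand{\sD}{\mathscr D}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title[Sharp ranges for parabolic Cauchy problems]{On sharp ranges of well-posedness for non-autonomous parabolic Cauchy problems with rough initial data}
\author{Claude}
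\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\partial_tu-\Div(A(t,x)\nabla u)=f+\Div F$ for measurable complex coefficients with ellipticity ratio $\mu=\Lambda_0/\Lambda_1$. We prove well-posedness for initial data in $\dot H^{s,p}$ or $\dot B^s_{p,p}$ whenever $2\le p\le\infty$ and $-2\mu/(1+\mu)<s<1$. Among bounds independent of the dimension, the constant $2\mu/(1+\mu)$ is optimal, even for real coefficients. The range continues down to $p=2/(1+\mu)$, and below this exponent no $s$ works in all dimensions. For each individual $A$ we also give a necessary and sufficient condition for well-posedness, in the whole Besov scale and in the Hardy--Sobolev scale when $p\le2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper asks how rough the data may be in the Cauchy problem
\begin{equation}\label{e:CP}
\begin{cases}
\partial_tu-\Div(A(t,x)\nabla u)=f+\Div F,&(t,x)\in\R^{1+n}_+:=(0,\infty)\times\R^n,\\
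u(0)=u_0.
\end{cases}
\end{equation}
The initial condition means that $u(t)\to u_0$ in $\sD'(\R^n)$ as $t\to0$. The complex matrix $A$ is measurable, and there are $0<\Lambda_0\le\Lambda_1$ such that, almost everywhere,
\begin{equation}\label{e:ell}
\Re\langle A\xi,\xi\rangle\ge\Lambda_0|\xi|^2,\qquad|A\xi|\le\Lambda_1|\xi|,\qquad\xi\in\C^n.
\end{equation}

The $L^2$-theory is due to Lions \cite{Li}. Auscher, Monniaux and Portal \cite{AMP} and Zato\'n \cite{Za} treated data in $L^p$ and BMO by means of tent spaces, and Auscher and Portal \cite{AP} added sources in divergence form. For time-independent coefficients, Auscher and Hou \cite{AH} obtained well-posedness for $u_0\in\dot H^{s,p}$ in the class $\nabla u\in T^p_{s/2}$. Their range contains all $-1<s<1$ and $2\le p\le\infty$.

Our starting point is the non-autonomous theory of Hou \cite{Ho}, which is parametrized by $\beta$ with
\[\boxed{s=2\beta+1}.\]
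It holds for $\beta>\beta_A$, where $\beta_A<-1/2$ is an unspecified number provided by Sneiberg's lemma. When $s<0$ the exponent $p$ has a finite upper bound, and the admissible interval shrinks to $\{2\}$ as $\beta\to\beta_A$. Auscher, Hou, Lorist and Ros\'en \cite{AHLR} have since enlarged the ranges of \cite{AP,Ho} and covered more general tent spaces and $Z$-spaces. Their estimates for the Lions operator also rest on Sneiberg's lemma. We claim no priority for the qualitative fact that the range of \cite{Ho} can be enlarged. Our purpose is to find where well-posedness stops.

\subsection{Main results}
Let $X$ stand for the tent scale $T$ or the scale $Z$, and write $X^{s,p}$ for the space denoted $X^p_{s/2}$ in \cite{Ho}; see Section \ref{s:spaces}. The corresponding space of data $\dot D^{s,p}$ is $\dot H^{s,p}$ if $X=T$ and $\dot B^s_{p,p}$ if $X=Z$. The theory for the heat equation requires
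\[s>s_0(p):=-1+n(1/p-1)_+,\]
and we stay in this range throughout.

\begin{definition}\label{d:wp}
The equation is \emph{well-posed in $X^{s,p}$} if, for every $F\in X^{s,p}$ and every $0<\tau\le\infty$, the problem
\begin{equation}\label{e:L}\tag{L}
\partial_tu-\Div(A\nabla u)=\Div F,\qquad u(0)=0,
\end{equation}
has exactly one weak solution on $(0,\tau)\times\R^n$ with $\one_{(0,\tau)}\nabla u\in X^{s,p}$.
\end{definition}

We measure ellipticity by a number $\mu\in(0,1]$ such that
\begin{equation}\label{e:mu}
\|A(t,x)-c\Id\|\le c\sqrt{1-\mu^2}\quad\text{a.e., for some constant }c>0.
\end{equation}
Expanding $|A\xi-c\xi|^2$ with $c=\Lambda_1^2/\Lambda_0$ shows that \eqref{e:ell} implies \eqref{e:mu} with $\mu=\Lambda_0/\Lambda_1$. For Hermitian $A$ one may take $\mu=2\sqrt{\Lambda_0\Lambda_1}/(\Lambda_0+\Lambda_1)$. Set
\[\boxed{\alpha_\mu:=\frac{2\mu}{1+\mu},\qquad p_\mu:=\frac2{1+\mu}}.\]

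\begin{theorem}[Explicit range of well-posedness]\label{t:explicit}
Assume \eqref{e:mu}. Let $X\in\{T,Z\}$ and
\[
s>\begin{cases}
-\alpha_\mu&\text{if }2\le p\le\infty,\\
2(p_\mu/p-1)&\text{if }p_\mu\le p\le2,\\
n(1/p-1/p_\mu)&\text{if }0<p\le p_\mu.
\end{cases}
\]
\begin{enumerate}
\item[(a)] The equation is well-posed in $X^{s,p}$, and the global solution of \eqref{e:L} satisfies $\|u\|_{X^{s+1,p}}+\|\nabla u\|_{X^{s,p}}\lesssim\|F\|_{X^{s,p}}$.
\item[(b)] Let $s<1$, $u_0\in\dot D^{s,p}$ and $F\in X^{s,p}$. Let $f\in X^{r-1,q}$, where $r\ge s$, $r>n(1/q-1)_+$ and $r-n/q=s-n/p$. Then \eqref{e:CP} has a unique global weak solution with $\nabla u\in X^{s,p}$. It lies in $C([0,\infty);\sS')$, and
\[\|\nabla u\|_{X^{s,p}}\lesssim\|u_0\|_{\dot D^{s,p}}+\|F\|_{X^{s,p}}+\|f\|_{X^{r-1,q}}.\]
\item[(c)] If $s<1$, then $u_0\mapsto u$ is a bijection from $\dot D^{s,p}+\C$ onto the global weak solutions of $\partial_tu=\Div(A\nabla u)$ with $\nabla u\in X^{s,p}$, and $\|\nabla u\|_{X^{s,p}}\eqsim\|u_0\|_{\dot D^{s,p}/\C}$.
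\end{enumerate}
\end{theorem}

In the notation of \cite{Ho}, one can therefore take
\[\beta_A=-\frac12-\frac{\Lambda_0}{\Lambda_0+\Lambda_1}\]
in every dimension, with no upper restriction on $p$. Neither $\alpha_\mu$ nor $p_\mu$ can be improved.

\begin{theorem}[Optimality]\label{t:sharp}
Let $0<\mu<1$ and $s>-1$. In each case below there are a matrix $A$ satisfying \eqref{e:ell} with $\Lambda_0=\mu$, $\Lambda_1=1$, and a \emph{nonzero} global weak solution of
\[\partial_tu-\Div(A\nabla u)=0,\qquad u(0)=0,\qquad\nabla u\in T^{s,p}\cap Z^{s,p}.\]
\begin{enumerate}
\item[(i)] $s<-\alpha_\mu$, $2\le p\le\infty$, and $n$ is large in terms of $\mu,s$. Here $A$ is real. One may instead require that $A$ be real symmetric and satisfy \eqref{e:mu}.
\item[(ii)] $1\le p<p_\mu$, $s$ is arbitrary, and $n$ is large in terms of $\mu,s,p$. Here $A$ is a complex scalar function times $\Id$, and $u(t)\to0$ in $L^p$.
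\item[(iii)] $s<-40\mu$, $2\le p\le\infty$, and $n\ge2$ is arbitrary.
\end{enumerate}
\end{theorem}

In particular, the autonomous range $s>-1$ does not survive measurable dependence on time. Earlier counterexamples for such equations concern the integrability of solutions \cite{Mo,AEK} and maximal $L^p$-regularity \cite{BMV}. Non-uniqueness produced by a cascade from high to low frequencies is known for transport and advection--diffusion equations \cite{De,CL}. The point of (i) and (ii) is that they meet the positive result exactly.

We turn to a single matrix $A$. Let $\cD_k$ be the family of dyadic cubes of side $2^k$, and let $I_k:=(4^k,4^{k+1}]$. For a function $G$ on $\R^{1+n}_+$, $Q\in\cD_k$, and $P\in\cD_j$ with $j\ge k$, put
\[
G_Q:=\Big(\int_{I_k}\fint_Q|G|^2\Big)^{1/2},\qquad G^\sharp_k:=\sum_{Q\in\cD_k}G_Q\one_Q,\qquad[G]_{k,P,q}:=\Big(\fint_P(G_k^\sharp)^q\Big)^{1/q}.
\]
Let $\Gamma_A(t,t')$ denote the propagators. For $1\le q\le\infty$, let $\rho_A(q)$ be the supremum of those $\rho\le1$ for which the backward solutions $v(t)=\Gamma_A(4^j,t)^*h$ satisfy
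\begin{equation}\label{e:rho}
[\nabla v]_{k,P,q}\lesssim2^{-\rho(j-k)}|P|^{-1/2}\|h\|_2
\end{equation}
uniformly in $k<j$, $P\in\cD_j$ and $h\in L^2$. This is a H\"older exponent at $t=0$, measured in $L^q$-mean. Define
\[\sigma_A(p):=-\rho_A(p')\quad(1\le p\le\infty),\qquad\sigma_A(p):=\sigma_A(1)+n(1/p-1)\quad(0<p<1).\]

\begin{theorem}[Exact range]\label{t:exact}
As a function of $1/p\in[0,\infty)$, $\sigma_A(p)$ is convex, non-decreasing and $n$-Lipschitz. Let $s>s_0(p)$.
\begin{enumerate}
\item[(i)] The equation is well-posed in $Z^{s,p}$ if and only if $s>\sigma_A(p)$.
\item[(ii)] For $p\le2$, it is well-posed in $T^{s,p}$ if and only if $s>\sigma_A(p)$.
\item[(iii)] For $p>2$, it is well-posed in $T^{s,p}$ if $s>\sigma_A(2)$, and only if $s>\sigma_A(p)$.
\end{enumerate}
Under these sufficient conditions, all conclusions of Theorem \ref{t:explicit} hold.
\end{theorem}

This range contains that of \cite{Ho}. Indeed, Lemma \ref{l:apriori} gives $\sigma_A(2)\le2\beta_A+1$, Proposition \ref{p:sigma} gives $\sigma_A(p_-(A))\le0$, and the stated properties of $\sigma_A$ do the rest.

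Three points remain open. We do not know whether the segment $s=2(p_\mu/p-1)$ is the best dimension-free bound for $p_\mu\le p<2$. In a fixed dimension $n\ge2$, we identify the best constant for $p\ge2$ only up to an absolute factor. Finally, Theorem \ref{t:exact}(iii) leaves a gap when $\sigma_A(p)<\sigma_A(2)$.

\subsection{Organization}
Sections \ref{s:spaces} and \ref{s:facts} contain preliminaries. Section \ref{s:sigma} estimates $\sigma_A$, the key step being Lemma \ref{l:weighted}. Section \ref{s:lions} solves \eqref{e:L}. Section \ref{s:unique} completes the proofs of Theorems \ref{t:explicit} and \ref{t:exact}, and Section \ref{s:examples} proves Theorem \ref{t:sharp}.

\subsection{Notation}
We write $B:=A-\Id$, and $\ell(Q)$ for the side of a cube $Q$. Implicit constants may depend on $A$, $n$ and the exponents unless stated otherwise. The torus $\T^n=(\R/2\pi\Z)^n$ carries its probability measure. A linear operator $S$ is \emph{causal} if $SF$ vanishes for $t<\tau$ whenever $F$ does.

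\section{Function spaces}\label{s:spaces}

We use the dyadic form of the norms. With $f_k:=2^{-ks}F_k^\sharp$, set
\[\|F\|_{Z^{s,p}}:=\|(f_k)\|_{\ell^p(L^p)}\quad(p\le\infty),\qquad\|F\|_{T^{s,p}}:=\|(f_k)\|_{L^p(\ell^2)}\quad(p<\infty),\]
\[\|F\|_{T^{s,\infty}}:=\sup_{P\text{ dyadic}}\Big(\fint_P\sum_{2^k\le\ell(P)}f_k^2\Big)^{1/2}.\]
By change of aperture, these are equivalent to the usual norms of $Z^p_{s/2}$ and $T^p_{s/2}$; see \cite{CMS} and \cite[Chapter 2]{AA}. The spaces are complete, and $\|\cdot\|^{\min(p,1)}$ is subadditive. In every case
\begin{equation}\label{e:slab}
\sup_k2^{-ks}\|F_k^\sharp\|_p\le\|F\|_{X^{s,p}},
\end{equation}
with equality if $F$ is supported in a single slab $I_k\times\R^n$. Summing over slabs, we find
\begin{equation}\label{e:member}
\|F_k^\sharp\|_p\lesssim2^{kr}\ \text{ for }k<0,\quad s<r\quad\Longrightarrow\quad\one_{(0,1)}F\in X^{s,p}.
\end{equation}
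Since $F_k^\sharp$ takes $2^{n(j-k)}$ values on $P\in\cD_j$, we have, for $q_1\le q_2$,
\begin{equation}\label{e:holder}
[F]_{k,P,q_1}\le[F]_{k,P,q_2}\le2^{n(j-k)(1/q_1-1/q_2)}[F]_{k,P,q_1}.
\end{equation}

We say that $F_i\to F$ \emph{boundedly} if $(F_i)$ is bounded in $X^{s,p}$ and converges to $F$ in $L^2_{\rm loc}(\R^{1+n}_+)$. Truncations to compact sets show that each $F\in X^{s,p}$ is such a limit of functions in $L^2_c(\R^{1+n}_+)$.

If $k\le0$ and $P\in\cD_0$, the Cauchy--Schwarz inequality, \eqref{e:holder} and \eqref{e:slab} give
\begin{equation}\label{e:L1}
\iint_{I_k\times P}|F|\le2^{k+1}[F]_{k,P,1}\lesssim2^{k(s-s_0(p))}\|F\|_{X^{s,p}}.
\end{equation}
Hence, for $s>s_0(p)$ and $\tau<\infty$, the space $X^{s,p}$ embeds into $L^1((0,\tau)\times\R^n;(1+|x|)^{-n-1}dx\,dt)$, and bounded convergence implies convergence there.

The spaces $\dot D^{s,p}\subset\sS'$ are the realizations used in \cite{AH,Ho}. We need only the following facts.
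\begin{enumerate}
\item[(H1)] If $s_0(p)<s<1$, then $g\mapsto e^{t\Delta}g$ is a bijection from $\dot D^{s,p}+\C$ onto the solutions of the heat equation on $\R^{1+n}_+$ with gradient in $X^{s,p}$. Moreover $\|\nabla e^{t\Delta}g\|_{X^{s,p}}\eqsim\|g\|_{\dot D^{s,p}/\C}$. See \cite[Theorems 1.1 and 9.2]{AH}.
\item[(H2)] If $r>n(1/q-1)_+$ and $f\in X^{r-1,q}$, then $\partial_tw-\Delta w=f$ has a global weak solution $w\in C([0,\infty);\sS')$ with $w(0)=0$ and $\|\nabla w\|_{X^{r,q}}\lesssim\|f\|_{X^{r-1,q}}$. See \cite[Theorems 4.1 and 8.1]{Ho} with $A=\Id$.
\item[(H3)] If $r\ge s$ and $r-n/q=s-n/p$, then $X^{r,q}\hookrightarrow X^{s,p}$. See \cite[Chapter 2]{AA}.
\end{enumerate}

\section{Basic facts of weak solutions}\label{s:facts}

A weak solution on $(a,b)\times\R^n$ is a function in $L^2_{\rm loc}((a,b);W^{1,2}_{\rm loc})$ satisfying the equation in distributions. It is global if $(a,b)=(0,\infty)$.

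We recall the $L^2$-theory from \cite{Li,AMP} and \cite[\S3]{Ho}. For $u_0\in L^2$, $F\in L^2(\R^{1+n}_+)$ and $f=0$, problem \eqref{e:CP} has a unique solution with $\nabla u\in L^2$. It belongs to $C([0,\infty);L^2)$ and satisfies the energy inequality
\[\sup_t\|u(t)\|_2+\|\nabla u\|_{L^2}\le C(\Lambda_0)(\|u_0\|_2+\|F\|_{L^2}).\]
The case $F=0$, started at time $t'$, defines the contractions $\Gamma_A(t,t')$. The case $u_0=0$ defines the causal \emph{Lions operator} $\cR_A:F\mapsto u$, and
\begin{equation}\label{e:duhamel}
\langle\cR_AF(t),h\rangle=-\int_0^t\langle F(t'),\nabla\Gamma_A(t,t')^*h\rangle\,dt'.
\end{equation}
The same theory holds on $\T^n$ over finite time intervals.

Let $p_-(A)$ be the infimum of the $p\in[1,2]$ for which the propagators are uniformly bounded on $L^p$. By \cite[Lemmas 4.9 and 4.11]{AMP}, see also \cite[\S3.2]{Ho},
\begin{equation}\label{e:hyper}
\|\Gamma_A(t,t')g\|_2\lesssim(t-t')^{-\frac n2(\frac1p-\frac12)}\|g\|_p,\qquad p_-(A)<p\le2.
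\end{equation}

For $Q\in\cD_j$, define
\[N_Q(u):=(\nabla u)_Q+\sup_{4^j\le t\le4^{j+1}}\Big(\fint_Q|u(t)|^2\Big)^{1/2}.\]

\begin{lemma}[Off-diagonal decay]\label{l:gaffney}
Let $k\le j$, $P,Q\in\cD_j$ and $0<r\le\infty$. If $F\in L^2$ is supported in $I_k\times P$, then
\[N_Q(\cR_AF)\lesssim2^{n(j-k)/r}e^{-\dist(P,Q)/2^j}[F]_{k,P,r}.\]
\end{lemma}

\begin{proof}
We use Davies' method. Let $u=\cR_AF$ and $\phi=2^{-j}\min\{\dist(\cdot,P),\dist(P,Q)\}$. Since $|\nabla\phi|\le2^{-j}$, testing with $e^{2\phi}u$ and applying Gronwall's lemma gives
\[\sup_{t\le4^{j+1}}\|e^\phi u(t)\|_2^2+\int_0^{4^{j+1}}\|e^\phi\nabla u\|_2^2\,dt\lesssim\|F\|_{L^2}^2=|P|\,[F]_{k,P,2}^2.\]
Conclude with \eqref{e:holder}.
\end{proof}

\begin{lemma}[Uniqueness for the heat equation]\label{l:heat}
Let $w$ solve the heat equation on $(0,\tau)\times\R^n$, with $w(0)=0$ and $\one_{(0,\tau)}\nabla w\in X^{s,p}$. Then $w=0$.
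\end{lemma}

\begin{proof}
We may assume $\tau<\infty$. Let $v$ be a component of $\nabla w$. By \eqref{e:slab} and interior estimates, $\|v(t)\|_\infty\lesssim t^{-L}$ for some integer $L\ge0$. For $\varphi\in\sS$, the $i$-th derivative of $t\mapsto\langle v(t),\varphi\rangle$ is therefore $O(t^{-L}\|\Delta^i\varphi\|_1)$. Taylor's formula at $\tau/2$, with remainder of order $L+1$, yields
\[|\langle v(t),\varphi\rangle|\lesssim\sum_{i\le L+1}\|\Delta^i\varphi\|_1,\qquad0<t\le\tau/2.\]
As $v(t)\to0$ in $\sD'$, it follows that $v(t)\to0$ in $\sS'$. Uniqueness of bounded solutions gives $v(t)=e^{(t-t')\Delta}v(t')$. Letting $t'\to0$, we obtain $v=0$. So $w$ is constant, and the constant is zero.
\end{proof}

\section{The critical exponent}\label{s:sigma}

\subsection{A sharp weighted energy inequality}
We regard $A$ as a perturbation of $c\Id$, as in the Cordes--Koshelev approach \cite{Ko}. The constant comes from identity \eqref{e:ground} below, which is the classical ground state representation for a Coulomb potential.

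\begin{lemma}\label{l:weighted}
Assume \eqref{e:mu}, and let $0<\alpha<\alpha_\mu$ and $0<t_0<t_1<\infty$. Let $\Omega$ be $\R^n$ or $\T^n$. Suppose that $u\in L^2((t_0,t_1);W^{1,2}(\Omega))$ solves $\partial_tu-\Div(A\nabla u)=\Div F$ with $F\in L^2$, and has mean zero if $\Omega=\T^n$. Then
\[t_1^\alpha\|u(t_1)\|_2^2\le C\Big(t_0^\alpha\|u(t_0)\|_2^2+t_0^{\alpha-1}\|u(t_0)\|_{\dot H^{-1}}^2+\int_{t_0}^{t_1}t^\alpha\|F(t)\|_2^2\,dt\Big),\]
where $C$ depends only on $\alpha$, $\mu$ and $c$.
\end{lemma}

\begin{proof}
Put $\theta:=\alpha/(2-\alpha)$, so that $\theta<\mu$. For $\lambda>0$ let
\[\phi(t):=\frac{1-\alpha}t-\theta\lambda,\qquad\omega(t):=t^\alpha(\lambda+\phi)=(1-\theta)\lambda t^\alpha+(1-\alpha)t^{\alpha-1}.\]
Then
\[t^\alpha(\lambda^2-\phi^2)-\omega'=(1-\theta^2)\lambda^2t^\alpha+\big(\theta(2-\alpha)-\alpha\big)\lambda t^{\alpha-1},\]
and the last term vanishes. Hence every $y\in W^{1,2}(t_0,t_1)$ satisfies
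\begin{equation}\label{e:ground}
t^\alpha|y'+\lambda y|^2=t^\alpha|y'-\phi y|^2+(\omega|y|^2)'+(1-\theta^2)\lambda^2t^\alpha|y|^2.
\end{equation}

Write the equation as $\partial_tu-c\Delta u=\Div H$ with $H=F+(A-c\Id)\nabla u$. For $\xi\ne0$, apply \eqref{e:ground} to $y=\hat u(\cdot,\xi)$ and $\lambda=c|\xi|^2$, noting that $|y'+\lambda y|\le|\xi||\hat H|$. Drop the first square on the right, divide by $|\xi|^2$, and integrate in $t$ and $\xi$. With $\|G\|_\alpha^2:=\int_{t_0}^{t_1}t^\alpha\|G\|_2^2\,dt$, we get
\begin{multline*}
(1-\theta)c\,t_1^\alpha\|u(t_1)\|_2^2+(1-\theta^2)c^2\|\nabla u\|_\alpha^2\\
\le c\,t_0^\alpha\|u(t_0)\|_2^2+t_0^{\alpha-1}\|u(t_0)\|_{\dot H^{-1}}^2+\big(\|F\|_\alpha+c\sqrt{1-\mu^2}\,\|\nabla u\|_\alpha\big)^2.
\end{multline*}
Since $1-\mu^2<1-\theta^2$, the gradient term on the right can be absorbed.
\end{proof}

\subsection{Properties of $\sigma_A$}
Consider the estimate
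\begin{equation}\label{e:forward}
\|\cR_AF(4^j)\|_2\lesssim2^{\sigma(j-k)}|P|^{1/2}[F]_{k,P,p}
\end{equation}
for all $k<j$, $P\in\cD_j$, and $F\in L^2$ supported in $I_k\times P$. For $p\ge1$, formula \eqref{e:duhamel} and duality show that \eqref{e:forward} is equivalent to \eqref{e:rho} with $q=p'$ and $\rho=-\sigma$.

For $p<1$, \eqref{e:forward} is equivalent to the same estimate with $(\sigma,p)$ replaced by $(\sigma-n(1/p-1),1)$. One direction is \eqref{e:holder}. For the other, split $F$ along the boxes $I_k\times Q$, $Q\in\cD_k$. The second inequality in \eqref{e:holder} is an equality for each piece, and $[\,\cdot\,]_{k,P,1}$ is additive over the pieces. Thus, for all $p$,
\begin{equation}\label{e:sigma}
\sigma_A(p)=\inf\{\sigma\ge s_0(p):\eqref{e:forward}\text{ holds}\}.
\end{equation}

\begin{prop}\label{p:sigma}
The function $1/p\mapsto\sigma_A(p)$ is finite, convex, non-decreasing and $n$-Lipschitz. One has $\sigma_\Id=s_0$ and $\sigma_A(p_-(A))\le0$. Under \eqref{e:mu},
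\[\sigma_A(2)\le-\alpha_\mu,\qquad p_-(A)\le p_\mu.\]
\end{prop}

\begin{proof}
The energy inequality gives \eqref{e:rho} for $q=2$ and $\rho=0$. By \eqref{e:holder}, $\rho_A$ is then finite, non-decreasing and $n$-Lipschitz as a function of $1/q$. It is concave by H\"older's inequality. This proves the first claim on $[0,1]$, and beyond $1$ the slope is $n$.

For $A=\Id$ and $t\le4^j/2$ we have $|\nabla v(t)|\lesssim2^{-j}|P|^{-1/2}\|h\|_2$. This gives \eqref{e:rho} with $q=\infty$ and $\rho=1$ when $k\le j-2$. The case $k=j-1$ always follows from the energy inequality and \eqref{e:holder}. So $\sigma_\Id=s_0$.

Lemma \ref{l:weighted} with $t_0=4^k$ and $t_1=4^j$ gives \eqref{e:forward} for $p=2$ and $\sigma=-\alpha$, for each $\alpha<\alpha_\mu$. Hence $\sigma_A(2)\le-\alpha_\mu$.

Next let $q>2$ be finite with $1-2/q\le\mu$. The following is the $p$-ellipticity argument of \cite{CM,CD}. For a backward solution $v$ and $M>0$, let $g(v):=\min(|v|,M)^{q-2}v$. Almost everywhere, $\nabla g(v)$ is a nonnegative multiple of $\nabla v+\eta$ with $|\eta|\le(1-2/q)|\nabla v|$. View $\C^n$ as a real Euclidean space. The angle from $\nabla v$ to $\nabla v+\eta$ is at most $\arcsin\mu$. By \eqref{e:mu}, the angle from $\nabla v$ to $A^*\nabla v$ is at most $\arccos\mu$. Therefore $\Re\langle A^*\nabla v,\nabla g(v)\rangle\ge0$. Testing with $g(v)$ and letting $M\to\infty$ shows that $\Gamma_A^*$ is contractive on $L^q$. Thus $p_-(A)\le p_\mu<2$.

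Finally, let $p_-(A)<p\le2$ and $q=p'$. The dual of \eqref{e:hyper} gives $\|v(t)\|_q\lesssim|P|^{1/q-1/2}\|h\|_2$ for $t\le4^j/2$. For $Q\in\cD_k$ with $k\le j-2$, the inequalities of Caccioppoli and Jensen give
\[(\nabla v)_Q^q\lesssim\fint_{4^k}^{2\cdot4^{k+1}}\fint_{3Q}|v|^q.\]
Summing over $Q\subset P$ yields \eqref{e:rho} with $\rho=0$. By continuity, $\sigma_A(p_-(A))\le0$.
\end{proof}

\section{Lions' equation}\label{s:lions}

Set
\[\sigma_A^Z(p):=\sigma_A(p),\qquad\sigma^T_A(p):=\sigma_A(\min\{p,2\}).\]
Then $\sigma_A^X(p)\ge s_0(p)=\sigma_\Id^X(p)$. The summation below is of the almost diagonal type of \cite{FJ}; a general framework for such arguments on the half-space is developed in \cite{AHLR}.

\begin{prop}[Extension of $\cR_A$]\label{p:lions}
Let $s>\sigma_A^X(p)$. Then $\cR_A$ extends from $L^2_c$ to a causal operator on $X^{s,p}$, which agrees with the energy solution on $L^2\cap X^{s,p}$. For $u=\cR_AF$, the following hold.
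\begin{enumerate}
\item[(a)] $\|u\|_{X^{s+1,p}}+\|\nabla u\|_{X^{s,p}}\lesssim\|F\|_{X^{s,p}}$, and $N_Q(u)\lesssim\ell(Q)^{s-n/p}\|F\|_{X^{s,p}}$ for every dyadic $Q$.
\item[(b)] If $F_i\to F$ boundedly, then $N_Q(\cR_AF_i-u)\to0$ for every $Q$. In particular $\nabla\cR_AF_i\to\nabla u$ boundedly.
\item[(c)] $u$ is a global weak solution of \eqref{e:L}, and $u\in C([0,\infty);\sS')$.
\item[(d)] Let $M^{(m)}F:=\sum_j\one_{I_j}\nabla\cR_A(\one_{I_{j-m}}F)$. For some $\delta>0$, the norm of $M^{(m)}$ on $X^{s,p}$ is $O(2^{-\delta m})$, and $\nabla\cR_A=\sum_{m\ge0}M^{(m)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $r\le p$ with $\sigma_A(r)<s$ as follows. If $X=Z$, take $r=p$. If $X=T$ and $p=\infty$, take $r=2$. Otherwise take $r$ slightly smaller than $\min\{p,2\}$, using the continuity of $\sigma_A$.

\emph{Step 1: one block.} Let $k<j$, $P,Q\in\cD_j$, and let $F$ be supported in $I_k\times P$. The source vanishes after time $4^j$. So the energy inequality and \eqref{e:sigma} give, for any $\sigma>\sigma_A(r)$,
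\[N_Q(\cR_AF)\lesssim|Q|^{-1/2}\|\cR_AF(4^j)\|_2\lesssim2^{\sigma(j-k)}[F]_{k,P,r}.\]
Take a geometric mean with Lemma \ref{l:gaffney}, giving that lemma a small weight $\varepsilon$. We obtain $\delta>0$ such that
\begin{equation}\label{e:block}
N_Q(\cR_AF)\lesssim2^{(s-\delta)(j-k)}e^{-\varepsilon\dist(P,Q)/2^j}[F]_{k,P,r}.
\end{equation}
For $k=j$ this follows from Lemma \ref{l:gaffney} alone.

\emph{Step 2: summation.} Let $F\in L^2_c$ and $f_k=2^{-ks}F_k^\sharp$. For $\nu\in\Z^n$ and $x\in Q\in\cD_j$, put $E_{j,\nu}f(x):=(\fint_{Q+2^j\nu}f^r)^{1/r}$. By causality and \eqref{e:block},
\begin{equation}\label{e:dom}
2^{-js}\sum_{Q\in\cD_j}N_Q(\cR_AF)\one_Q\lesssim\sum_{m\ge0}\sum_{\nu\in\Z^n}2^{-\delta m}e^{-\varepsilon|\nu|}E_{j,\nu}f_{j-m}.
\end{equation}
We claim that the sequence $(E_{j,\nu}f_{j-m})_j$ has norm $O((1+|\nu|)^{n/r}\|F\|_{X^{s,p}})$, uniformly in $m$, for the sequence norm defining $X^{s,p}$.

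For $X=Z$, the map $E_{j,\nu}$ preserves the $L^p$ norm. For $X=T$ and $p<\infty$, we have $E_{j,\nu}f\lesssim(1+|\nu|)^{n/r}(\mathcal Mf^r)^{1/r}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. The Fefferman--Stein inequality \cite{FS} in $L^{p/r}(\ell^{2/r})$ then applies. For $X=T$ and $p=\infty$, any dyadic $P$ satisfies
\[\sum_{2^j\le\ell(P)}\int_P(E_{j,\nu}f_{j-m})^2\le\sum_{2^k\le\ell(P)}\int_{(1+2|\nu|)P}f_k^2\lesssim(1+|\nu|)^n|P|\,\|F\|_{T^{s,\infty}}^2.\]
This proves the claim. Since $u_Q\le2\ell(Q)N_Q(u)$, summing in $m$ and $\nu$ gives (a) for $F\in L^2_c$.

\emph{Step 3: extension.} By \eqref{e:slab}, $E_{j,\nu}f_{j-m}\le2^{-jn/p}\|F\|_{X^{s,p}}$. On a fixed cube $Q$, each term of \eqref{e:dom} involves $F$ only on a compact set. Dominated convergence in $(m,\nu)$ shows that the solutions associated with the truncations of $F\in X^{s,p}$ form a Cauchy sequence for each $N_Q$. Their limit defines $\cR_AF$. It is causal in $F$, solves the equation, and is the energy solution if $F\in L^2$.

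Inequality \eqref{e:dom} persists in the limit. This gives (a), and (b) follows by the same dominated convergence. Keeping a single value of $m$ gives (d). Lastly, for $F\in L^2_c$ and $\varphi\in\sS$,
\[\int u(t)\varphi=-\int_0^t\!\!\int(A\nabla u+F)\cdot\nabla\varphi.\]
By (b) and the consequence of \eqref{e:L1} noted in Section \ref{s:spaces}, this identity extends to all $F\in X^{s,p}$. It implies (c).
\end{proof}

\section{Uniqueness, representation, and necessity}\label{s:unique}

For $s>s_0(p)$, Proposition \ref{p:lions} applies to $\Id$. Hence
\[KH:=H-B\nabla\cR_\Id H\]
defines a bounded causal operator on $X^{s,p}$. We use two observations.
\begin{enumerate}
\item[(K1)] For $H\in X^{s,p}$, the function $\cR_\Id H$ solves \eqref{e:L} with $F=KH$.
\item[(K2)] Let $u$ solve \eqref{e:L} on $(0,\tau)$ in the class of Definition \ref{d:wp}, and put $H:=\one_{(0,\tau)}(F+B\nabla u)$. Then $u=\cR_\Id H$ and $KH=F$ on $(0,\tau)$.
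\end{enumerate}
The first is a direct computation. The second is Lemma \ref{l:heat} applied to $u-\cR_\Id H$.

\subsection{Sufficiency}
Let $s>\sigma^X_A(p)$. Existence and the estimate in Theorem \ref{t:explicit}(a) are given by Proposition \ref{p:lions}. For $H\in L^2_c$, (K1) and uniqueness of energy solutions give
\begin{equation}\label{e:resolvent}
\cR_AKH=\cR_\Id H.
\end{equation}
By Proposition \ref{p:lions}(b), for $\Id$ and for $A$, this extends to all $H\in X^{s,p}$. Now let $u$ be as in (K2) with $F=0$. Then $KH=0$ on $(0,\tau)$, so causality and \eqref{e:resolvent} give $u=\cR_\Id H=0$ there. This proves (a).

For (b), let $w_f$ be the solution from (H2) and put $w:=e^{t\Delta}u_0+w_f$. Then $\nabla w\in X^{s,p}$ by (H1)--(H3), and
\[u:=w+\cR_A(F+B\nabla w)\]
has all the required properties. Uniqueness follows from (a).

For (c), let $u$ solve the homogeneous equation with $\nabla u\in X^{s,p}$. Then $u-\cR_\Id(B\nabla u)$ solves the heat equation. By (H1) it equals $e^{t\Delta}u_0$ for some $u_0\in\dot D^{s,p}+\C$, with $\|u_0\|_{\dot D^{s,p}/\C}\lesssim\|\nabla u\|_{X^{s,p}}$. In particular $u(0)=u_0$, and (c) follows from (b).

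By Proposition \ref{p:sigma}, $\sigma_A(2)\le-\alpha_\mu$ and $\sigma_A(p_\mu)\le0$. Monotonicity, convexity and the Lipschitz bound then show that $\sigma^X_A(p)$ is at most the threshold in Theorem \ref{t:explicit}. This proves Theorem \ref{t:explicit} and the sufficiency statements of Theorem \ref{t:exact}.

\subsection{Necessity}

\begin{lemma}\label{l:apriori}
Let $s>s_0(p)$. If $\|\nabla\cR_AF\|_{X^{s,p}}\lesssim\|F\|_{X^{s,p}}$ for all $F\in L^2_c$, then $\sigma_A(p)\le s$.
\end{lemma}

\begin{proof}
Let $k<j$ and $P\in\cD_j$, and let $F$ be supported in $I_k\times P$. Then $u=\cR_AF$ equals $\cR_\Id(F+B\nabla u)$. Proposition \ref{p:lions}(a) for $\Id$ gives, for every $Q\in\cD_j$,
\[N_Q(u)\lesssim2^{j(s-n/p)}\|F\|_{X^{s,p}}=2^{s(j-k)}[F]_{k,P,p}.\]
Take a geometric mean with Lemma \ref{l:gaffney} and sum $|Q|N_Q(u)^2$ over $Q$. We get \eqref{e:forward} with $\sigma=(1-\varepsilon)s+\varepsilon n/p$ for each $\varepsilon\in(0,1)$.
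\end{proof}

Assume now that the equation is well-posed in $X^{s,p}$. By (K2), $K$ is onto. If $KH=0$ on $(0,\tau)$, then $\cR_\Id H=0$ there by (K1) and uniqueness, and hence $H=0$ there. So $K$ is bijective with causal inverse. The inverse is bounded by the open mapping theorem.

Let $U_\varepsilon$ be multiplication by $2^{k\varepsilon}$ on each slab $I_k\times\R^n$. It is an isometry from $X^{s-\varepsilon,p}$ onto $X^{s,p}$. With $M^{(m)}$ as in Proposition \ref{p:lions}(d) for $\Id$,
\[U_\varepsilon KU_\varepsilon^{-1}=I-B\sum_{m\ge0}2^{m\varepsilon}M^{(m)}\longrightarrow K\qquad(\varepsilon\to0)\]
in operator norm on $X^{s,p}$. For small $\varepsilon>0$ with $s-\varepsilon>s_0(p)$, a Neumann series of causal operators shows that $K$ has a bounded causal inverse on $X^{s-\varepsilon,p}$.

Let $F\in L^2_c$ and $u:=\cR_\Id K^{-1}F$, computed in $X^{s-\varepsilon,p}$. Then $u$ solves \eqref{e:L} and vanishes for small $t$. Hence $\one_{(0,\tau)}\nabla u\in X^{s,p}$ for every finite $\tau$, as only finitely many slabs are involved. By Lemma \ref{l:gaffney}, the energy solution $\cR_AF$ has the same properties. Uniqueness gives $u=\cR_AF$, so
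\[\|\nabla\cR_AF\|_{X^{s-\varepsilon,p}}\lesssim\|F\|_{X^{s-\varepsilon,p}}.\]
Lemma \ref{l:apriori} yields $\sigma_A(p)\le s-\varepsilon<s$. This completes the proof of Theorem \ref{t:exact}.

\section{Counterexamples}\label{s:examples}

As in \cite{Mo,AEK}, we prescribe a function together with its flux and then read off the coefficients.

\subsection{Three reductions}
Let $g\ne0$ and $J$ be vectors such that
\begin{equation}\label{e:cone}
\langle J,g\rangle\in\R,\qquad\langle J,g\rangle\ge\mu|g|^2,\qquad|J|\le|g|.
\end{equation}
Write $e=g/|g|$ and $J=|g|(be+\omega)$ with $\omega\perp e$. Then $b\ge\mu$ and $b^2+|\omega|^2\le1$. Define
\begin{equation}\label{e:matrix}
\begin{aligned}
\mathsf A(g,J)&:=b\Id+\omega e^*-e\omega^*,\\
\widetilde{\mathsf A}(g,J)&:=\mu^{-1}\big(\Id+(\mu b-1)(2ee^*-\Id)\big)+\omega e^*+e\omega^*.
\end{aligned}
\end{equation}
Both matrices map $g$ to $J$. The first satisfies \eqref{e:ell} with $\Lambda_0=\mu$ and $\Lambda_1=1$. The second is Hermitian, and
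\[\|\mu\widetilde{\mathsf A}-\Id\|^2=(\mu b-1)^2+\mu^2|\omega|^2\le1-\mu^2.\]
Both are real when $g,J$ are real, and both are equivariant under orthogonal changes of coordinates. These matrices and $\Id$ all satisfy \eqref{e:mu} with $c=1/\mu$.

Secondly, it suffices to construct a nonzero solution $u$ on $(0,1)\times\R^n$ with $u(0)=0$ and $\one_{(0,1)}\nabla u\in T^{s,p}\cap Z^{s,p}$. Indeed, redefine $A=\Id$ for $t\ge1$. By (K2), $\cR_\Id(\one_{(0,1)}B\nabla u)$ is then a global solution extending $u$, with gradient in the same spaces.

Thirdly, we can localize in space.

\begin{lemma}\label{l:local}
Let $0<\alpha<1$. Let $u$ be a global weak solution of $\partial_tu=\Div(A\nabla u)$ with $u(0)=0$. Suppose that
\[u_Q\lesssim\ell(Q)^{1-\alpha},\quad(\nabla u)_Q\lesssim\ell(Q)^{-\alpha}\quad(\ell(Q)\le1),\qquad\limsup_{k\to-\infty}\int_{[0,1)^n}(\nabla u)^\sharp_k>0.\]
Then, for $2\le p\le\infty$ and $s<-\alpha$, there is a nonzero solution on $(0,1)\times\R^n$ with zero initial value and gradient in $T^{s,p}\cap Z^{s,p}$.
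\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^n)$ equal $1$ on $[0,1]^n$. On $(0,1)$, the function $\chi u$ solves \eqref{e:CP} with $u_0=0$ and
\[F=-\one_{(0,1)}uA\nabla\chi,\qquad f=-\one_{(0,1)}A\nabla u\cdot\nabla\chi.\]
Fix $0<r<1-\alpha$. By \eqref{e:member}, $F\in T^{r,p}$ and $f\in T^{r-1,p}$. Theorem \ref{t:explicit}(b) gives a solution $z$ with the same data and $\|(\nabla z)^\sharp_k\|_p\lesssim2^{kr}$. The difference $\chi u-z$ is nonzero by the last hypothesis. It lies in the required class by \eqref{e:member}.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}(iii)}
We pass energy between Fourier modes in alternating variables, a device familiar from counterexamples to unique continuation \cite{Mi}. Let $\alpha:=40\mu<-s<1$. Put $z_k=x_1$ for even $k$ and $z_k=x_2$ for odd $k$. For $t\in I_k$, set $\vartheta=\frac\pi2(\log_4t-k)$ and
\[u(t,x):=t^{-\alpha/2}\big(\cos\vartheta\,e^{i2^{-k}z_k}+\sin\vartheta\,e^{i2^{-k-1}z_{k+1}}\big).\]
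This function is continuous in $t$. Its frequencies are comparable to $t^{-1/2}$, so $u(t)\to0$ in $\sD'$.

To each mode $y(t)e^{i\xi z}$ assign the flux $y'(t)e^{i\xi z}/(i\xi)$ in the direction of $z$, and let $J$ be the sum of the two fluxes. Then $\partial_tu=\Div J$. The two directions are orthogonal, so
\[\tfrac14\le t^{1+\alpha}|\nabla u|^2\le4,\qquad t^{1+\alpha}\langle J,\nabla u\rangle=\frac\alpha2,\qquad t^{1+\alpha}|J|^2\le\alpha^2+\Big(\frac\pi{\ln4}\Big)^2<\frac{25}4.\]
Thus $(\nabla u,J/5)$ satisfies \eqref{e:cone}. The function $u(t/5,x)$ solves the equation with the matrix $\mathsf A(\nabla u,J/5)(t/5,x)$, and Lemma \ref{l:local} applies. \qed

\subsection{Proof of Theorem \ref{t:sharp}(i)}
We first build a one-dimensional cascade from the extremal of \eqref{e:ground}; it satisfies \eqref{e:cone} on average. Summing many independent copies makes \eqref{e:cone} hold at most points. An invariant cone argument of Krein--Rutman type then produces an exact solution.

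Choose
\[0<\alpha'<\alpha_\mu<\alpha\quad\text{and}\quad\alpha_0\quad\text{with}\quad3\alpha-2\alpha'<\alpha_0<-s.\]
In Steps 1--4, constants are independent of $n$ and of the large integer $R$ introduced in Step 2.

\emph{Step 1: the profile.} Let $\theta=\alpha/(2-\alpha)>\mu$ and $\mu/\theta<b<1$. For $Y_0(\tau)=\tau^{1-\alpha}e^{-b\tau}$, evaluating Gamma integrals gives
\[-\int_0^\infty\tau^\alpha Y_0Y_0'=b\theta\int_0^\infty\tau^\alpha Y_0^2,\qquad\int_0^\infty\tau^\alpha(Y_0')^2=b^2\int_0^\infty\tau^\alpha Y_0^2.\]
Smooth cutoffs at $\tau\eqsim\varepsilon$ and $\tau\eqsim1/\varepsilon$ change these integrals by $O(\varepsilon^{1-\alpha})$. So there is a real $Y\in C_c^\infty((\tau_1,\tau_2))$, with $0<\tau_1<\tau_2<\infty$, such that
\begin{equation}\label{e:Y}
\int\tau^\alpha(-YY'-\mu Y^2)>0,\qquad\int\tau^\alpha(Y^2-(Y')^2)>0.
\end{equation}

\emph{Step 2: a cascade on the circle.} For real functions $(y_k)_{k\ge1}$, put
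\[\mathsf P(t):=\sum_k(-y_ky_k'-\mu k^2y_k^2),\qquad\mathsf Q(t):=\sum_k\big(k^2y_k^2-k^{-2}(y_k')^2\big).\]
Take first $y_k(t)=k^{\alpha-1/2}Y(k^2t)$. As $t\to0$, the Riemann sums $2t^{1+\alpha}\mathsf P(t)$ and $2t^{1+\alpha}\mathsf Q(t)$ converge to the integrals in \eqref{e:Y}. Fix $t_1<\tau_1$ such that $\mathsf P,\mathsf Q>0$ on $(0,t_1]$. Note that $y_1=0$ on this interval.

For an integer $R$ with $R^2t_1>2\tau_2$, we modify the family in two ways.
\begin{itemize}
\item Delete all modes $k\ge R$ and insert $y_R(t):=DR^\alpha e^{-c_0R^2t}$, where $\mu<c_0<1$ is fixed. The new mode contributes positively to $\mathsf P$ and $\mathsf Q$. The deletion has no effect for $t\ge\tau_2/R^2$. For smaller $t$, the modes $k<R$ contribute $O(R^{2\alpha+2})$, while the new one contributes at least a fixed multiple of $D^2R^{2\alpha+2}$. We fix $D$ so large that it dominates.
\item Put $y_1:=\eta\psi$, where $\psi$ is smooth, vanishes on $[0,t_1/2]$, and has $\psi(t_1)=1$. On $[t_1/2,t_1]$, $\mathsf P$ and $\mathsf Q$ have a positive lower bound independent of $R$. We fix $\eta>0$ so small that they remain positive.
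\end{itemize}
Now $\mathsf P,\mathsf Q>0$ on $[0,t_1]$. Define
\[w(t,z):=\sqrt2\sum_{k\le R}y_k(t)\cos kz,\qquad\jmath(t,z):=\sqrt2\sum_{k\le R}\frac{y_k'(t)}k\sin kz.\]
Then $\partial_tw=\partial_z\jmath$, and for every $t\in[0,t_1]$,
\begin{equation}\label{e:average}
\int_\T(\jmath\,\partial_zw-\mu(\partial_zw)^2)=\mathsf P>0,\qquad\int_\T((\partial_zw)^2-\jmath^2)=\mathsf Q>0.
\end{equation}

\emph{Step 3: independent copies.} On $[0,t_1]\times\T^n$, let
\[W:=\frac1{\sqrt n}\sum_iw(t,x_i),\qquad J:=\frac1{\sqrt n}\big(\jmath(t,x_i)\big)_{1\le i\le n},\qquad E:=\sqrt{\frac2n}\sum_i\cos x_i.\]
Then $\partial_tW=\Div J$, $W(0)=DR^\alpha E(R\,\cdot)$, $\|E\|_2=1$ and $\langle W(t_1),E\rangle=\eta$.

Put $A:=\mathsf A(\nabla W,J)$ wherever $\nabla W\ne0$ and \eqref{e:cone} holds, and $A:=\Id$ elsewhere. For the symmetric variant use $\widetilde{\mathsf A}$. Fix $R$ and $t$. By \eqref{e:average} and the law of large numbers, the measure of the set where $A\nabla W\ne J$ tends to $0$ as $n\to\infty$. Also $|\nabla W|$, $|J|$ and $\|A\|$ are bounded uniformly in $n$. Hence $J-A\nabla W\to0$ in $L^2((0,t_1)\times\T^n)$. Since $\Re A\ge\mu/2$, the energy inequality gives
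\begin{equation}\label{e:close}
\|W(t_1)-\Gamma_A(t_1,0)W(0)\|_2\to0\qquad(n\to\infty).
\end{equation}

Let $\cH$ be the space of real mean-zero functions in $L^2(\T^n)$ that are invariant under signed permutations of the coordinates. By equivariance of \eqref{e:matrix}, the operator
\[S_0\varphi:=\Gamma_A(t_1,0)[\varphi(R\,\cdot)]\]
maps $\cH$ into itself. The function $\varphi(R\,\cdot)$ has $\dot H^{-1}$ norm at most $R^{-1}\|\varphi\|_2$. Apply Lemma \ref{l:weighted} with exponent $\alpha'$, after shifting the initial time to $t_0=R^{-2}$. Together with \eqref{e:close}, this gives, for $n\ge n_0(R)$,
\begin{equation}\label{e:aL}
L:=\|S_0\|\le CR^{-\alpha'},\qquad a:=\langle S_0E,E\rangle\ge\frac\eta{2D}R^{-\alpha}.
\end{equation}

\emph{Step 4: an eigenfunction.} Define $t_2>0$ by $e^{-t_2}=a^2/(8L^2)$, and let $S:=e^{t_2\Delta}S_0$. This is a compact contraction on $\cH$. Write $\varphi=\langle\varphi,E\rangle E+\varphi^\perp$ for $\varphi\in\cH$. By symmetry, $\varphi^\perp$ contains only frequencies with $|\xi|^2\ge2$. Consider the closed bounded convex set
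\[\mathcal C:=\{\varphi\in\cH:\langle\varphi,E\rangle=1,\ \|\varphi^\perp\|_2\le a/(2L)\}.\]
For $\varphi\in\mathcal C$ we have $\langle S_0\varphi,E\rangle\ge a/2$ and $\|S_0\varphi\|_2\le2L$. Therefore
\[\langle S\varphi,E\rangle\ge\frac a2e^{-t_2}=\frac{a^3}{16L^2},\qquad\|(S\varphi)^\perp\|_2\le2Le^{-2t_2}\le\frac a{2L}\langle S\varphi,E\rangle.\]
So $\varphi\mapsto S\varphi/\langle S\varphi,E\rangle$ maps $\mathcal C$ into itself. Schauder's theorem gives $\varphi\in\mathcal C$ with $S\varphi=\lambda\varphi$, where by \eqref{e:aL}
\[1\ge\lambda\ge\frac{a^3}{16L^2}\gtrsim R^{-3\alpha+2\alpha'}.\]
Fix $R$ so large that $\lambda\ge R^{-\alpha_0}$, and then take any $n\ge n_0(R)$.

\emph{Step 5: self-similar extension.} Continue $A$ by $\Id$ on $(t_1,t_1+t_2]$. The resulting periodic solution on $[0,t_1+t_2]$ starts at $\varphi(R\,\cdot)$ and ends at $\lambda\varphi$. Translate this interval to $[t_*,R^2t_*]$, where $t_*=(t_1+t_2)/(R^2-1)$. Extend the solution and the coefficients to $\R^{1+n}_+$ by
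\[u(R^2t,Rx)=\lambda u(t,x),\qquad A(R^2t,Rx)=A(t,x).\]
The pieces match at the junctions, so $u$ is a global weak solution.

On $R^{-2i}[t_*,R^2t_*]$, the function $u(t)$ has mean zero and period $2\pi R^{-i}$ in each variable. Its mean square is $O(\lambda^{-2i})$, and $\lambda^{-i}\le R^{i\alpha_0}$. Expanding in Fourier series, we see that $u(t)\to0$ in $\sD'$. Scaling and periodicity give the upper bounds in Lemma \ref{l:local} with exponent $\alpha_0$.

For large $i$, the integral of $|\nabla u|$ over $R^{-2i}[t_*,R^2t_*]\times[0,1)^n$ is comparable to $R^{-i}\lambda^{-i}\ge R^{-i}$. This set meets a bounded number of slabs, all with $2^k\eqsim R^{-i}$. The first inequality in \eqref{e:L1} then gives the last hypothesis of Lemma \ref{l:local}. As $s<-\alpha_0$, that lemma concludes the proof. \qed

\subsection{Proof of Theorem \ref{t:sharp}(ii)}
The hypothesis $1\le p<p_\mu$ means $\mu<2/p-1\le1$. Choose $0<\phi<\vartheta<\pi/2$ and $0<\varrho<1$ with
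\[\mu<\varrho\cos\vartheta<\cos\phi<2/p-1,\]
and put $\gamma:=(1+\cos\phi)/4<1/(2p)$. For $r\ge0$, let $\zeta:=re^{-i\vartheta}$ and, with principal square roots,
\[w(r):=\tfrac12\Big(-1-\zeta+\sqrt{1-\zeta e^{i\phi}}\,\sqrt{1-\zeta e^{-i\phi}}\Big).\]
Both radicands lie in the upper half-plane for $r>0$. So $w$ is smooth on $[0,\infty)$, and
\begin{equation}\label{e:quad}
w(1+w)+\zeta(2\gamma+w)=0.
\end{equation}
We have $w(0)=0$ and $w'(0)=-2\gamma e^{-i\vartheta}$. As $r\to\infty$, the arguments of the radicands tend to $\pi-\vartheta\pm\phi$, so $w=-\zeta+O(1)$ and $w'=O(1)$. Since $0<\gamma<1/2$, \eqref{e:quad} excludes the values $0$ and $-1$ for $r>0$. Consequently
\begin{equation}\label{e:ratio}
|rw'|\le C|w(1+w)|,
\end{equation}
where $C$ does not depend on $n$.

Now take $r=|x|^2/(2\varrho nt)$ and define
\[\Phi(t,x):=t^{-\gamma n}\exp\Big(\frac n2\int_0^r\frac{w(r')}{r'}\,dr'\Big),\qquad u:=\Div(x\Phi)=n(1+w)\Phi.\]
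Differentiating, and using \eqref{e:quad} in the second formula, we find
\begin{align*}
\nabla u&=\frac{nx}{|x|^2}\big(nw(1+w)+2rw'\big)\Phi,\\
x\,\partial_t\Phi&=-\frac{nx}{2t}(2\gamma+w)\Phi=\frac{nx}{|x|^2}\,\varrho e^{i\vartheta}\,nw(1+w)\Phi.
\end{align*}
Since $\partial_tu=\Div(x\,\partial_t\Phi)$, it follows that $\partial_tu=\Div(a\nabla u)$ with
\[a(t,x):=\varrho e^{i\vartheta}\Big(1+\frac{2rw'}{nw(1+w)}\Big)^{-1}.\]
By \eqref{e:ratio}, $a\to\varrho e^{i\vartheta}$ uniformly as $n\to\infty$. Thus $\Re a\ge\mu$ and $|a|\le1$ for large $n$.

Finally, $u=t^{-\gamma n}U(x/\sqrt t)$, where $U$ is smooth and $U(0)=n$. Both $U$ and $\nabla U$ have Gaussian decay, because $\Re w=-r\cos\vartheta+O(1)$. By scaling,
\[\|u(t)\|_p=Ct^{\frac n2(\frac1p-2\gamma)}\to0\quad(t\to0),\qquad\|(\nabla u)^\sharp_k\|_p=C'2^{kn(\frac1p-2\gamma)}.\]
Once $n(1/p-2\gamma)>s$, \eqref{e:member} gives $\one_{(0,1)}\nabla u\in T^{s,p}\cap Z^{s,p}$. The second reduction completes the proof. \qed

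\medskip
Taking $s>0$ in this example and using Proposition \ref{p:sigma}, we see that $p_-(A)>p$. So the inequality $p_-(A)\le p_\mu$ is also optimal among bounds independent of the dimension.

\begin{thebibliography}{AHLR}
\bibitem[AA]{AA} A. Amenta and P. Auscher, \emph{Elliptic boundary value problems with fractional regularity data}, CRM Monograph Series 37, AMS, 2018.
\bibitem[AEK]{AEK} P. Auscher, M. Egert and B. W. Kosmala, \emph{Singular solutions to parabolic equations in one space dimension}, arXiv:2609.17351.
\bibitem[AH]{AH} P. Auscher and H. Hou, \emph{On well-posedness for parabolic Cauchy problems of Lions type with rough initial data}, arXiv:2406.15775.
\bibitem[AHLR]{AHLR} P. Auscher, H. Hou, E. Lorist and A. Ros\'en, \emph{Form domination and tent space estimates for operators on the half-space}, arXiv:2609.29712.
\bibitem[AMP]{AMP} P. Auscher, S. Monniaux and P. Portal, \emph{On existence and uniqueness for non-autonomous parabolic Cauchy problems with rough coefficients}, arXiv:1511.05134.
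\bibitem[AP]{AP} P. Auscher and P. Portal, \emph{Stochastic and deterministic parabolic equations with bounded measurable coefficients in space and time: well-posedness and maximal regularity}, arXiv:2310.06460.
\bibitem[BMV]{BMV} S. Bechtel, C. Mooney and M. Veraar, \emph{Counterexamples to maximal regularity for operators in divergence form}, arXiv:2401.05550.
\bibitem[CD]{CD} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. 22 (2020).
\bibitem[CL]{CL} A. Cheskidov and X. Liu, \emph{Inverse energy cascade and non-uniqueness for the advection-diffusion equation}, arXiv:2610.01779.
\bibitem[CM]{CM} A. Cialdea and V. Maz'ya, \emph{Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. 84 (2005).
\bibitem[CMS]{CMS} R. R. Coifman, Y. Meyer and E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985).
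\bibitem[De]{De} N. Depauw, \emph{Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan}, C. R. Math. Acad. Sci. Paris 337 (2003).
\bibitem[FS]{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971).
\bibitem[FJ]{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990).
\bibitem[Ho]{Ho} H. Hou, \emph{On well-posedness for non-autonomous parabolic Cauchy problems with rough initial data}, arXiv:2505.09387.
\bibitem[Ko]{Ko} A. Koshelev, \emph{Regularity problem for quasilinear elliptic and parabolic systems}, Lecture Notes in Math. 1614, Springer, 1995.
\bibitem[Li]{Li} J.-L. Lions, \emph{Sur les probl\`emes mixtes pour certains syst\`emes paraboliques dans des ouverts non cylindriques}, Ann. Inst. Fourier 7 (1957).
\bibitem[Mi]{Mi} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. 54 (1974).
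\bibitem[Mo]{Mo} C. Mooney, \emph{Singularities of complex-valued solutions to linear parabolic equations}, arXiv:1805.02419.
\bibitem[Za]{Za} W. Zato\'n, \emph{Tent space well-posedness for parabolic Cauchy problems with rough coefficients}, J. Differential Equations 269 (2020).
\end{thebibliography}

\end{document}
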